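\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Jplus}{\mathbb{J}_+}
\newcommand{\Jzero}{\mathbb{J}_0}
\newcommand{\at}{\mathfrak{at}}
\newcommand{\simp}{\operatorname{simp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wind}{\operatorname{wind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{T:plane}{Theorem \ref{thm:plane}}
\newtheorem*{T:every}{Theorem \ref{thm:every}}
\newtheorem*{T:mixed}{Theorem \ref{thm:mixed}}
\newtheorem*{T:lens}{Corollary \ref{cor:lens}}
\newtheorem*{T:surgery}{Corollary \ref{cor:surgery}}
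\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Planes and the vanishing of algebraic torsion]{Pseudoholomorphic planes and the vanishing of algebraic torsion in embedded contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the order of algebraic torsion in embedded contact homology (ECH) is zero exactly when some Reeb orbit bounds an odd number of pseudoholomorphic planes of index one. We apply this criterion in two ways. First, every closed contact $3$-manifold has a contact form for which the order is zero. Hence the order is not an invariant of the contact structure and is not monotone under exact symplectic cobordisms, which answers a question of Hutchings. Second, there are Stein fillable contact manifolds on which the order is zero for \emph{every} contact form and almost complex structure. They include all tight, virtually overtwisted lens spaces and infinitely many hyperbolic manifolds. This disproves the conjecture that order zero characterizes overtwisted contact structures.
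\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the order of algebraic torsion in embedded contact homology (ECH), a number intended to measure how far a contact $3$-manifold is from being symplectically fillable. The two basic questions about it are whether it depends only on the contact structure, and whether its vanishing forces the contact structure to be overtwisted.

We answer both questions in the negative. We begin with an exact description of order zero in terms of a count of pseudoholomorphic planes. We then produce such planes by a modification of the contact form inside a ball, which is available on every contact manifold. Finally, we show that on a large class of Stein fillable manifolds no change of the contact form can remove the planes. On lens spaces the outcome is complete: the order vanishes for all contact forms if and only if the contact structure is not universally tight.

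\subsection{Algebraic torsion}

Latschev and Wendl \cite{LW} introduced algebraic torsion in symplectic field theory. In an appendix to their paper, Hutchings gave an ECH counterpart. He splits the ECH differential as $\partial=\partial_0+\partial_1+\cdots$ according to a topological index $\Jplus$. The order $\at(Y,\lambda,J)\in\{0,1,\dots,\infty\}$ records the page of the resulting spectral sequence on which the empty set of Reeb orbits dies. Here $(\lambda,J)$ is \emph{ECH data}, meaning a nondegenerate contact form and a generic compatible almost complex structure.

Hutchings pointed out that the spectral sequence itself is not an invariant. He left open whether, nevertheless,
\begin{equation}\label{eq:natural}
\at(Y_+,\lambda_+,J_+)\geq \at(Y_-,\lambda_-,J_-)
\end{equation}
whenever there is an exact symplectic cobordism with positive end $Y_+$ and negative end $Y_-$ \cite[(A.6)]{LW}. This would make $\at$ a contact invariant which is infinite on exactly fillable manifolds. He proved a substitute for \eqref{eq:natural} in which the left side is replaced by a variant $\at_{\simp}$, defined using a subcomplex, and he showed that $\at=0$ on overtwisted manifolds \cite[Theorem A.9, Corollary A.11]{LW}.

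Marinkovi\'c, Nelson, Rechtman, Starkston, Tanny and Wang \cite{MNRSTW} recently computed these quantities for contact toric lens spaces, as the first stage of a program to detect tightness and non-fillability for concave boundaries of plumbings. In \cite[\S6.2]{MNRSTW} they list three open problems:
\begin{enumerate}[label=(\roman*)]
\item the inequality \eqref{eq:natural};
\item the conjecture that $\at=0$ implies that the contact structure $\xi$ is overtwisted;
\item the weaker statement that $\at=0$ implies the vanishing of the ECH contact invariant $c(\xi)$.
\end{enumerate}
All three statements turn out to be false.

\subsection{Planes and order zero}

By an \emph{index one plane} we mean a $J$-holomorphic plane in $\R\times Y$, asymptotic to an embedded Reeb orbit, whose Fredholm and ECH indices both equal one. Planes are always counted up to $\R$-translation.

\begin{T:plane}
Let $(\lambda,J)$ be ECH data on a closed $3$-manifold $Y$. Then $\at(Y,\lambda,J)=0$ if and only if some Reeb orbit bounds an odd number of index one planes.
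\end{T:plane}

The content of the theorem is that the other curves with positive end at this orbit do not matter. The reason can be seen in the simplest case. Suppose that $\partial h=\emptyset+e$, where the two terms come from a plane and a cylinder, and that $\partial(he)=e+e^2$. The current from $he$ to $e^2$ contains a cylinder which ends on an orbit already occupied by a trivial cylinder, and this makes its $\Jplus$ index positive. Therefore $\partial_0(h+he)=\emptyset$, although $\emptyset$ need not be a boundary for $\partial$. In general a finite geometric series replaces $h+he$. Bourgeois and Niederkr\"uger \cite{BN} used a geometric series in a similar way to compare vanishing in contact homology and in symplectic field theory.

One can create a plane of this kind inside any ball.

\begin{T:every}
Every closed contact $3$-manifold $(Y,\xi)$ has ECH data $(\lambda,J)$ with $\at(Y,\lambda,J)=0$. Moreover, $\lambda$ can be taken arbitrarily $C^0$-close to any given contact form for $\xi$.
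\end{T:every}

An irrational ellipsoid has $\at=\infty$. So the standard tight $S^3$ already shows that $\at$ depends on the contact form and that (i)--(iii) fail.

\subsection{Stein fillable manifolds of order zero}

Theorem~\ref{thm:every} suggests a repair: take the supremum of $\at$ over all ECH data, and conjecture that this invariant vanishes only on overtwisted manifolds. Our last main result shows that the supremum does not even obstruct Stein fillings.

A \emph{mixed torus}, in the sense of Christian and Menke \cite{CM}, is a convex torus with a basic slice on each side, the two slices having opposite signs. The three boundary slopes of the slices are given by classes $v_0,v_1,v_2$ in the homology of the torus, with $v_0+v_2=nv_1$; see Definition~\ref{def:mixed}.

\begin{T:mixed}
Suppose that a closed contact $3$-manifold $(Y,\xi)$ contains a mixed torus with $v_0+v_2=nv_1$ and $n\geq1$, and that none of the classes $jv_1-v_0$, $0\leq j\leq n$, is null-homotopic in $Y$. Then $\at(Y,\lambda,J)=0$ for all ECH data $(\lambda,J)$.
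\end{T:mixed}

The homotopy condition is automatic for an incompressible torus. It also holds in the two situations below.

\begin{T:lens}
Let $\xi$ be a contact structure on a lens space $L(p,q)$, $p\geq1$. If $\xi$ is not universally tight, then $\at=0$ for all ECH data. If $\xi$ is universally tight, then $\at$ takes both of the values $0$ and $\infty$.
\end{T:lens}

\begin{T:surgery}
Let $(Y,\xi)$ be obtained from a closed contact $3$-manifold by Legendrian surgery on a knot $K$ which has been stabilized both positively and negatively. If the meridian $\mu$ of $K$ satisfies $\mu^3\neq1$ in $\pi_1(Y)$, then $\at(Y,\lambda,J)=0$ for all ECH data. In particular, this conclusion holds for infinitely many Stein fillable hyperbolic $3$-manifolds.
\end{T:surgery}

A small example is $L(4,1)$, obtained by Legendrian surgery on the unknot with $tb=-3$ and $rot=0$. It is Stein fillable, so it is tight and has $c(\xi)\neq0$ \cite{HT}. Thus (i)--(iii) fail however the ECH data are chosen on it.

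\begin{remark}
We compare these results with earlier work. The vanishing of $\at$ on overtwisted manifolds rests on a plane found by Eliashberg \cite[Appendix]{Yau}. Avdek \cite{Avdek} found a tight contact $3$-manifold with vanishing contact homology; see \cite{ALZ} for recent developments. Such examples are necessarily not strongly fillable. In Heegaard Floer homology, the minimum over auxiliary data of the analogue of $\at$ is infinite on Stein fillable manifolds \cite{KMVW}, in sharp contrast with Theorem~\ref{thm:every}. Surgeries as in Corollary~\ref{cor:surgery} were used by Gompf \cite{Gompf} to produce virtually overtwisted Stein boundaries.

Our construction of planes from a circle action is adapted from \cite[\S9]{MNRSTW}. Following a family of embedded planes through a cobordism is a method of Hofer, Wysocki and Zehnder; see \cite{CW} for an account and for a result close in spirit to Proposition~\ref{prop:persist}.
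\end{remark}

Our results do not contradict Hutchings' theorem on $\at_{\simp}$, which is infinite on exactly fillable manifolds. They show that the passage to his subcomplex is more than a technical device: without it, a finite order says nothing about fillability. Corollary~\ref{cor:lens} suggests a corrected form of (ii), namely that $\at$ vanishes for all ECH data precisely when $\xi$ is not universally tight. We do not prove either direction of this in general.

\subsection{Organization of the paper}

Section~\ref{s:background} collects what we need about ECH. Section~\ref{s:criterion} proves Theorem~\ref{thm:plane}. Section~\ref{s:planes} finds all planes of low index in a model solid torus, and Section~\ref{s:every} deduces Theorem~\ref{thm:every}. Section~\ref{s:persist} gives a condition under which a plane survives every change of contact form. Section~\ref{s:mixed} verifies this condition near a mixed torus, and Section~\ref{s:examples} proves the two corollaries.

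\section{Background on embedded contact homology}\label{s:background}

In this section we fix notation and state the results that we quote. Throughout, $Y$ is closed and connected, contact structures are positive and cooriented, and coefficients are in $\Z/2$. We refer to \cite{lecture} and \cite[\S6]{MNRSTW} for more detail.

\subsection{The ECH complex}

Let $\lambda$ be a contact form for $\xi$ with Reeb vector field $R$. An almost complex structure $J$ on $\R_r\times Y$ is \emph{compatible} if it is $\R$-invariant, sends $\partial_r$ to $R$, and rotates $\xi$ positively with respect to $d\lambda$. A \emph{Reeb current} is a formal product $\alpha=\prod\alpha_i^{m_i}$ of distinct embedded Reeb orbits. Its action is $\A(\alpha)=\sum m_i\int_{\alpha_i}\lambda$. It is an \emph{ECH generator} if $m_i=1$ whenever $\alpha_i$ is hyperbolic, and in that case $|\alpha|$ denotes the number of embedded orbits in $\alpha$.

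Let $\Cc$ be a holomorphic current from $\alpha$ to $\beta=\prod\beta_j^{n_j}$, and let $\tau$ be a trivialization of $\xi$ along its ends. Its indices are
\begin{align*}
I(\Cc)&=c_\tau(\Cc)+Q_\tau(\Cc)+\sum_i\sum_{k=1}^{m_i}CZ_\tau(\alpha_i^k)-\sum_j\sum_{k=1}^{n_j}CZ_\tau(\beta_j^k),\\
\Jzero(\Cc)&=-c_\tau(\Cc)+Q_\tau(\Cc)+\sum_i\sum_{k=1}^{m_i-1}CZ_\tau(\alpha_i^k)-\sum_j\sum_{k=1}^{n_j-1}CZ_\tau(\beta_j^k).
\end{align*}
For generators, $\Jplus(\Cc)=\Jzero(\Cc)+|\alpha|-|\beta|$. A plane $u$ asymptotic to $\gamma$ has Fredholm index
\begin{equation}\label{eq:ind}
\ind(u)=-1+2c_\tau(u)+CZ_\tau(\gamma).
\end{equation}
The formulas have the following consequence. If $\Cc$ has no ends at the orbits of a generator $\gamma$, then
\begin{equation}\label{eq:add}
\text{adding the trivial cylinders $\R\times\gamma$ to $\Cc$ increases each of $I$ and $\Jplus$ by $2\,\Cc\cdot(\R\times\gamma)$.}
\end{equation}
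Here the dot is the algebraic count of intersections, all of which are positive.

We will use the following standard facts.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:ineq} \cite[Theorem 4.15]{revisit}. A somewhere injective curve $u$ in a symplectization or a completed cobordism has $\ind(u)\leq I(u)$. If equality holds, then each end at a positive hyperbolic orbit is simply covered, and each end at a negative hyperbolic orbit has multiplicity at most two.
\item\label{E:low} \cite[Proposition 3.7]{lecture}. For ECH data, every current has $I\geq0$, with equality only for unions of trivial cylinders. A current with $I=1$ has the form $\Cc_0\sqcup C_1$, where $\Cc_0$ consists of trivial cylinders and $C_1$ is a connected embedded curve of multiplicity one with $\ind(C_1)=I(C_1)=1$.
\item\label{E:wind} \cite{HWZ}. Let $u$ be a connected curve which does not cover a trivial cylinder. The component of $du$ in $\xi$ has isolated zeros, which count positively. A simply covered positive end at $\gamma$ traces out a push-off of $\gamma$ with winding number $\wind_\tau(u)\leq\lfloor CZ_\tau(\gamma)/2\rfloor$. If $u$ is a plane, the number of zeros is $c_\tau(u)-1+\wind_\tau(u)$.
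\item\label{E:auto} \cite[Theorem 1]{Wendl}. An immersed plane of Fredholm index one is regular, whether or not $J$ is generic.
\item\label{E:compact} \cite{BEHWZ}. Consider a sequence of planes asymptotic to $\gamma$, in a symplectization or a completed exact cobordism, for fixed or converging data. If all orbits of action at most $\A(\gamma)$ are nondegenerate, then a subsequence converges to a building. The building is a tree of genus zero curves, each with exactly one positive end, and its leaves are planes.
\end{enumerate}

\subsection{Algebraic torsion in ECH}

For ECH data, the differential $\partial$ counts currents with $I=1$ between generators, modulo translation. Let $\partial_k$ be the contribution of the currents with $\Jplus=2k$. Then $\partial=\partial_0+\partial_1+\cdots$ and $\partial_0^2=0$. There is a spectral sequence whose page $E^1$ is the homology of $\partial_0$, and $\at(Y,\lambda,J)$ is the least $k$ such that $\emptyset$ vanishes in $E^{k+1}$, or $\infty$ if there is no such $k$ \cite[Appendix]{LW}. In particular,
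\[
\at(Y,\lambda,J)=0\quad\Longleftrightarrow\quad \emptyset\text{ is in the image of }\partial_0.
\]

\begin{lemma}\label{lem:shape}
Let $\Cc=\Cc_0\sqcup C_1$ be a current counted by $\partial_0$. Then $C_1$ has genus zero and exactly one positive end. No negative end of $C_1$ lies on an orbit which appears in $\Cc_0$.
\end{lemma}

\begin{proof}
Suppose that $\Cc$ runs from $\alpha$ to $\beta$, and $C_1$ from $\alpha'$ to $\beta'$. Let $C_1$ have genus $g$ and $k\geq1$ positive ends. By \cite[Proposition 6.9]{revisit},
\[
\Jzero(C_1)\geq 2g-2+\sum(2n_\gamma-1).
\]
The sum runs over the embedded orbits of $\alpha'$ and, separately, those of $\beta'$, and $n_\gamma$ is the number of corresponding ends. Hence $\Jplus(C_1)\geq2(g-1+k)$.

Let $E_+$ and $E_-$ be the numbers of orbits which $\Cc_0$ shares with $\alpha'$ and with $\beta'$. These orbits are elliptic, because $\alpha$ and $\beta$ are generators. The union inequality \cite[Proposition 6.14]{revisit} gives $\Jzero(\Cc)\geq\Jzero(C_1)+E_++E_-$. Since $|\alpha|-|\beta|=|\alpha'|-|\beta'|-E_++E_-$, we obtain
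\[
0=\Jplus(\Cc)\geq 2(g-1+k+E_-).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:count}
If the generator $\alpha$ is a single embedded orbit, then $\langle\partial_0\alpha,\emptyset\rangle$ is the number of index one planes asymptotic to it, modulo two. For all other generators $\langle\partial_0\alpha,\emptyset\rangle=0$. Only positive hyperbolic orbits bound index one planes.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:shape}, a current counted by $\langle\partial_0\alpha,\emptyset\rangle$ is a plane. By \eqref{eq:ind} its asymptotic orbit has even Conley--Zehnder index. As $\alpha$ is a generator, this orbit is embedded and positive hyperbolic. Conversely, an index one plane has $I-\Jzero=2c_\tau+CZ_\tau=2$, so $\Jplus=0$.
\end{proof}

\section{Algebraic torsion of order zero}\label{s:criterion}

In this section we prove our criterion for order zero.

\begin{theorem}\label{thm:plane}
Let $(\lambda,J)$ be ECH data on a closed $3$-manifold $Y$. Then $\at(Y,\lambda,J)=0$ if and only if some Reeb orbit bounds an odd number of index one planes.
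\end{theorem}

One direction is Corollary~\ref{cor:count}. For the other, fix an orbit $h$ which bounds an odd number of index one planes. We will show that multiplication by $h$ is a null-homotopy of an invertible chain map on a finite subcomplex containing $\emptyset$.

\subsection{Linking numbers}

Choose $\tau$ so that $CZ_\tau(h)=0$, and let $P$ be an index one plane asymptotic to $h$. Then $c_\tau(P)=1$ by \eqref{eq:ind}, and $I(P)=1$ gives $Q_\tau(P)=0$. Thus $h$ has linking number zero with its push-off along $\tau$.

For a null-homologous Reeb current $\beta$ which does not contain $h$, let $\ell(\beta)$ be the linking number of $\beta$ with $h$. For every plane $P$ asymptotic to $h$,
\begin{equation}\label{eq:link}
\ell(\beta)=P\cdot(\R\times\beta)\geq0.
\end{equation}

\begin{definition}\label{def:B}
Let $B$ be the span of the ECH generators $\beta=\prod\gamma_i^{m_i}$ such that
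\begin{enumerate}
\item $m_i\A(\gamma_i)<\A(h)$ for each $i$;
\item $\beta$ is null-homologous and $\ell(\beta)=0$.
\end{enumerate}
\end{definition}

The first condition bounds each factor separately, and not the total action. It implies that $\beta$ does not contain $h$, and that $B$ is finite dimensional. Note that $\emptyset\in B$.

\begin{lemma}\label{lem:fromB}
Let $\beta\in B$ be a generator, and let $\Cc=\Cc_0\sqcup C_1$ be a current from $\beta$ to a generator $\beta'$ which satisfies the conclusions of Lemma~\ref{lem:shape}. Then $\beta'\in B$, and $\Cc$ is disjoint from $\R\times h$. In particular, $\partial_0B\subset B$.
\end{lemma}

\begin{proof}
The only positive end of $C_1$ has action less than $\A(h)$. Hence the total action of the negative ends of $C_1$ is less than $\A(h)$. These ends lie on orbits which do not appear in $\Cc_0$, so $\beta'$ satisfies condition (1). In particular $\Cc$ has no end at $h$. The projection of $\Cc$ to $Y$ is a chain with boundary $\beta-\beta'$. So $\beta'$ is null-homologous, and by \eqref{eq:link},
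\[
0\leq\Cc\cdot(\R\times h)=\ell(\beta)-\ell(\beta')=-\ell(\beta')\leq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fromh}
Let $C$ be a connected curve, other than $\R\times h$, whose only positive end is at $h$. Then the Reeb current $\gamma$ formed by its negative ends satisfies conditions (1) and (2).
\end{lemma}

\begin{proof}
We have $\A(\gamma)<\A(h)$ and $[\gamma]=[h]=0$. Truncate the positive end of $C$ and project to $Y$. The result is a chain bounded by $-\gamma$ and by a push-off of $h$ whose linking number with $h$ is $\wind_\tau(C)$. Thus
\[
0\leq C\cdot(\R\times h)=\wind_\tau(C)-\ell(\gamma).
\]
Since $\wind_\tau(C)\leq0$ by \ref{E:wind} and $\ell(\gamma)\geq0$ by \eqref{eq:link}, we get $\ell(\gamma)=0$.
\end{proof}

\subsection{A null-homotopy}

\begin{proposition}\label{prop:homotopy}
There is a nilpotent linear map $N\colon B\to B$ such that, for all $\beta\in B$,
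\begin{equation}\label{eq:homotopy}
\partial_0(h\beta)=(1+N)\beta+h\,\partial_0\beta.
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta\in B$ be a generator, and let $\Cc_0\sqcup C_1$ be a current counted by $\partial_0(h\beta)$. By Lemma~\ref{lem:shape}, $C_1$ has a single positive end. There are three cases.

\smallskip\noindent\textbf{Case 1.} \emph{The positive end lies on an orbit of $\beta$.} The current is then the union of $\R\times h$ with a current $\Cc$ as in Lemma~\ref{lem:fromB}. By that lemma and \eqref{eq:add}, adding $\R\times h$ to any such $\Cc$ changes neither $I$ nor $\Jplus$. So these currents correspond bijectively to those counted by $\partial_0\beta$, and they contribute $h\,\partial_0\beta$.

\smallskip\noindent\textbf{Case 2.} \emph{The positive end is at $h$ and there are no negative ends.} Then $C_1$ is an index one plane and $\Cc_0=\R\times\beta$. Conversely, every index one plane $P$ asymptotic to $h$ has $P\cdot(\R\times\beta)=\ell(\beta)=0$. By \eqref{eq:add}, its union with $\R\times\beta$ has $I=1$ and $\Jplus=0$. The number of planes is odd, so these currents contribute $\beta$.

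\smallskip\noindent\textbf{Case 3.} \emph{The positive end is at $h$ and the negative ends form a current $\gamma\neq\emptyset$.} By Lemma~\ref{lem:shape}, $\gamma$ and $\beta$ have no orbit in common. By Lemma~\ref{lem:fromh}, the generator $\beta\gamma$ therefore lies in $B$, and $|\beta\gamma|>|\beta|$. Let $N\beta$ be the total contribution of these currents.

\smallskip
The map $N$ strictly increases the number of embedded orbits. This number is bounded on $B$, so $N$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Apply $\partial_0$ to \eqref{eq:homotopy}, and use \eqref{eq:homotopy} again for $\partial_0\beta\in B$. Since $\partial_0^2=0$, this gives
\[
\partial_0(1+N)\beta=(1+N)\partial_0\beta.
\]
So $1+N$ is an invertible chain map of $B$. The element $\beta=(1+N)^{-1}\emptyset=\sum_jN^j\emptyset$ is therefore a $\partial_0$-cycle, and \eqref{eq:homotopy} reads $\partial_0(h\beta)=\emptyset$.
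\end{proof}

\section{Constructing pseudoholomorphic planes}\label{s:planes}

In this section we study planes in a solid torus with a circle symmetry. The setting and the existence argument follow \cite[\S\S8--9]{MNRSTW}. We also use the symmetry to prove uniqueness.

\begin{setup}\label{setup:V}
Let $V=S^1\times D^2$. Write $\theta\in\R/\Z$ for the first coordinate and $(x,\phi)$, with $\phi\in\R/\Z$, for polar coordinates on the disc. Consider a contact form
\[
\lambda_0=p_1(x)\,d\theta+p_2(x)\,d\phi,\qquad W:=p_1p_2'-p_2p_1'>0\ \text{ for }x>0,
\]
where near $x=0$ we have $p_2=x^2$ and $p_1$ is a positive smooth function of $x^2$. Its Reeb vector field is $(p_2'\partial_\theta-p_1'\partial_\phi)/W$. We require the following.
\begin{enumerate}
\item The function $p_2$ has a nondegenerate local maximum at an interior point $x_+$. It has at most one other critical point with $x>0$, which is a nondegenerate local minimum at an interior point $x_->x_+$.
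\item The torus $\partial V$ is foliated by closed Reeb orbits.
\end{enumerate}
The tori $T_\pm=\{x=x_\pm\}$ are foliated by Reeb orbits which are meridians. Let $\rho(x)$ be a cutoff function equal to $1$ near $x_\pm$. For small $\eta>0$ put
\[
\lambda=\bigl(1+\eta\rho(x)\cos2\pi\theta\bigr)\lambda_0,\qquad G=\lambda(\partial_\phi)=\bigl(1+\eta\rho(x)\cos2\pi\theta\bigr)p_2(x).
\]
\end{setup}

Since $\lambda$ is invariant under $\partial_\phi$, we have $\iota_{\partial_\phi}d\lambda=-dG$. So a meridian is a Reeb orbit exactly when it lies over a critical point of $G(\theta,x)$, and its action is then the critical value. These orbits are listed below; the last two occur only if $x_-$ exists.
\[
\begin{array}{c|c|c|c}
\text{orbit}&(\theta,x)&\text{critical point of }G&CZ_\tau\\\hline
h&(1/2,x_+)&\text{saddle}&0\\
e_+&(0,x_+)&\text{maximum}&1\\
e&(1/2,x_-)&\text{minimum}&-1\\
h'&(0,x_-)&\text{saddle}&0
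\end{array}
\]
Here $\tau$ is the trivialization of $\xi$ given by $\partial_x$. Given an action bound, we choose the support of $\rho$, and then $\eta$, so small that every orbit below the bound which meets this support covers one of the listed orbits. For this statement and for the indices, see \cite[Lemmas 2.3 and 2.4]{Bourgeois} or \cite[\S8]{MNRSTW}. Note also that
\begin{equation}\label{eq:barrier}
G(h')<G(h)=\min_{T_+}G.
\end{equation}

\begin{proposition}\label{prop:V}
Let $J$ be a compatible almost complex structure on $\R\times V$ which is invariant under $\partial_\phi$.
\begin{enumerate}[label=(\alph*)]
\item Up to translation, there is exactly one plane in $\R\times V$ asymptotic to $h$. It is regular, and it is an index one plane.
\item There is no plane in $\R\times V$ asymptotic to $e$ or to $h'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A gradient flow.} Write $X=\partial_\phi=GR+X_\xi$ with $X_\xi\in\xi$, and let $Z=-JX_\xi$. Then
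\[
-JX=G\,\partial_r+Z,\qquad dG(v)=d\lambda(v,JZ)\quad\text{for }v\in\xi.
\]
Away from the core, $\xi$ is transverse to $X$. Hence $Z$ descends to the gradient of $G$ for a Riemannian metric on the quotient annulus.

Exactly two gradient trajectories ascend to the saddle $h$. The Hessian of $G$ is negative in their direction of approach and positive along $T_+$, so they arrive from opposite sides of $T_+$. By \eqref{eq:barrier}, neither of them meets $T_+$. The trajectory in $\{x<x_+\}$ must therefore come from the core, where $G$ has a Morse--Bott minimum, and it converges exponentially to a point of the core in backward time. The other trajectory does not come from the core. Again by \eqref{eq:barrier}, no trajectory runs from the core to $h'$.

\smallskip\noindent\textbf{Step 2.} \emph{Existence.} The commuting vector fields $-JX$ and $X$ sweep out a holomorphic cylinder over the trajectory from the core to $h$. Along it $dr/ds=G$. So one end is positively asymptotic to $h$, and the other converges to a point of $\R\times V$. Removing the singularity gives a plane asymptotic to $h$.

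\smallskip\noindent\textbf{Step 3.} \emph{Indices.} Let $u$ be any plane in $\R\times V$ asymptotic to $\gamma\in\{h,e,h'\}$. Since $H_2(V)=0$, it is homologous to a meridional disc. The section $x\partial_x$ of $\xi$ shows that $c_\tau(u)=1$, and parallel discs show that $Q_\tau(u)=0$. By \ref{E:wind}, the number of zeros of the $\xi$-component of $du$ is
\[
\wind_\tau(u)\leq\lfloor CZ_\tau(\gamma)/2\rfloor.
\]
This excludes $\gamma=e$. For $\gamma=h$ or $h'$ it shows that $u$ is immersed. In these cases $\ind(u)=I(u)=1$, and $u$ is regular by \ref{E:auto}.

\smallskip\noindent\textbf{Step 4.} \emph{Uniqueness.} By Step 3, the connected component of $u$ in the moduli space of planes consists of the translates of $u$. Rotating $u$ by an angle $a\in\R/\Z$ thus translates it by some amount $c(a)$. The map $c\colon\R/\Z\to\R$ is a continuous homomorphism, so $c=0$.

Hence the image of $u$ is invariant under rotation, and is tangent to $X$ and $JX$. A circle action on a plane has a fixed point, and the fixed points of the rotation lie over the core. So $u$ is swept out by a gradient trajectory from the core to $\gamma$. By Step 1, $\gamma=h$ and $u$ is a translate of the plane from Step 2.
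\end{proof}

\section{Vanishing algebraic torsion on every contact manifold}\label{s:every}

We now place the solid torus of Setup~\ref{setup:V} inside a ball.

\begin{theorem}\label{thm:every}
Every closed contact $3$-manifold $(Y,\xi)$ has ECH data $(\lambda,J)$ with $\at(Y,\lambda,J)=0$. Moreover, $\lambda$ can be taken arbitrarily $C^0$-close to any given contact form for $\xi$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The contact form.} Let $\lambda_*$ be a contact form for $\xi$, and let $K$ be a transverse knot in a ball. Multiplying a contact form by a constant does not affect the statement, so assume $\int_K\lambda_*=1$. There are coordinates near $K$ in which $\lambda_*=f\cdot(d\theta+x^2d\phi)$ with $f=1$ on $K$. After a $C^0$-small rescaling we may assume that $f=1$ on a solid torus $V=\{x\leq x_1\}$ inside the ball.

Choose a smooth function $g$ on $[0,\infty)$ such that $g(y)=y$ for $y$ small and for $y$ large, and $g(y)/y$ is uniformly close to $1$. Arrange that $g$ has exactly two critical points, a nondegenerate maximum $y_+$ and a nondegenerate minimum $y_->y_+$, with $g(y_+)<2g(y_-)$. For small $\varepsilon>0$, replace $\lambda_*$ on $V$ by
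\[
\lambda_0=w(x)\,(d\theta+x^2d\phi),\qquad w(x)=\varepsilon g(x^2/\varepsilon)/x^2.
\]
This form agrees with $\lambda_*$ near $\partial V$ and satisfies Setup~\ref{setup:V}, with $p_2=\varepsilon g(x^2/\varepsilon)$.

The meridional orbits of $\lambda_0$ have actions $\varepsilon g(y_\pm)$. The $\theta$-component of the Reeb vector field on $V$ is $g'(x^2/\varepsilon)/w^2$, which is bounded independently of $\varepsilon$. So the actions of all non-meridional orbits, inside or outside $V$, have a positive lower bound independent of $\varepsilon$.

Take $\varepsilon$ small and let $\lambda$ be the perturbation from Setup~\ref{setup:V}. Then the only orbits of action at most $\A(h)$ are the simply covered orbits $e$, $h'$ and $h$. Let $J$ be compatible with $\lambda$ and rotation invariant over $V$.

\smallskip\noindent\textbf{Step 2.} \emph{All planes stay in $V$.} Let $u$ be a plane asymptotic to $e$, $h'$ or $h$, and let $\gamma$ be a closed orbit on $\partial V$. The relative homology class of $u$ differs from that of a meridional disc, disjoint from $\gamma$, by an element of $H_2(Y)$. Since $\gamma$ is null-homologous, $u\cdot(\R\times\gamma)=0$. By positivity of intersections, $u$ misses $\R\times\gamma$.

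Such orbits foliate $\partial V$, so $u$ lies in $\R\times V$. By Proposition~\ref{prop:V}, the orbits $e$ and $h'$ bound no planes, and $h$ bounds exactly one plane $P$.

\smallskip\noindent\textbf{Step 3.} \emph{Passing to ECH data.} Choose ECH data $(\lambda_k,J_k)$ for $\xi$ which converge smoothly to $(\lambda,J)$, with $\lambda_k=\lambda$ near $h$. Since $P$ is regular, for large $k$ there is a unique $J_k$-holomorphic plane near $P$ up to translation. It is an index one plane.

By \ref{E:compact}, any sequence of $J_k$-holomorphic planes asymptotic to $h$ has a subsequence converging to a $J$-holomorphic building. A broken building would contain a plane asymptotic to $e$ or $h'$, so the limit is $P$. Therefore $h$ bounds exactly one $J_k$-holomorphic plane for large $k$. Theorem~\ref{thm:plane} gives $\at(Y,\lambda_k,J_k)=0$.
\end{proof}

\section{Persistence of planes under change of the contact form}\label{s:persist}

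The plane of Section~\ref{s:every} can disappear when the contact form is changed. In this section we show that the fundamental group can prevent this.

\begin{proposition}\label{prop:persist}
Let $\lambda_+$ be a contact form for $(Y,\xi)$ and let $J_+$ be a compatible almost complex structure, not necessarily generic. Let $h$ be an embedded Reeb orbit such that all orbits of action at most $\A(h)$ are nondegenerate. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $h$ bounds exactly one $J_+$-holomorphic plane $P$ up to translation, and $P$ is a regular index one plane;
\item if a connected $J_+$-holomorphic curve other than $\R\times h$ has its only positive end at $h$ and has at least one negative end, then one of its negative ends is not contractible in $Y$.
\end{enumerate}
Then $\at(Y,\lambda,J)=0$ for all ECH data $(\lambda,J)$ for $\xi$.
\end{proposition}

\begin{proof}
After multiplying $\lambda_+$ by a constant, we may assume that $\lambda_+/\lambda>1$. The region between the two forms in the symplectization of $\xi$ is an exact cobordism $X$. Its completion $\overline X$ is diffeomorphic to $\R\times Y$. Choose a compatible almost complex structure on $\overline X$ which equals $J_+$ above $X$, equals $J$ below $X$, and is generic in $X$.

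Let $\mathcal M$ be the space of planes in $\overline X$ which are asymptotic to $h$ and have $\ind=I=1$, in all relative homology classes. These planes are somewhere injective because $h$ is embedded. Those which meet the interior of $X$ are regular by genericity, and the others are translates of $P$. So $\mathcal M$ is a $1$-manifold. We describe its ends using \ref{E:compact}.

\smallskip\noindent\textbf{Step 1.} \emph{Buildings with an upper level.} Consider the top component of such a building. Each of its negative ends is capped off by a disc formed from the rest of the building, and so is contractible in $\overline X\simeq Y$. By (b) there are no negative ends, and by (a) the building is $P$. Planes close to this limit lie above $X$, so they are translates of $P$. They form exactly one end of $\mathcal M$.

\smallskip\noindent\textbf{Step 2.} \emph{The other broken buildings.} The level in $\overline X$ is now a single somewhere injective curve $u_0$, with positive end $h$ and at least one negative end. By genericity and \ref{E:ineq}, $I(u_0)\geq\ind(u_0)\geq0$. By \ref{E:low}, each lower level has $I\geq0$. The lowest level has $I\geq1$, because it has no negative ends.

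The ECH indices add up to $1$. Hence $I(u_0)=\ind(u_0)=0$, the lowest level is a single embedded plane $u_1$ with $I(u_1)=\ind(u_1)=1$, and all intermediate components cover trivial cylinders. The tree has $u_1$ as its only leaf. It follows that $u_0$ is a cylinder and that there are no intermediate levels.

Let $u_0$ and $u_1$ meet at the $m$-fold cover of an embedded orbit $\gamma$. By \eqref{eq:ind}, this cover has even Conley--Zehnder index. By \ref{E:ineq}, either $\gamma$ is positive hyperbolic and $m=1$, or $\gamma$ is negative hyperbolic and $m=2$.

\smallskip\noindent\textbf{Step 3.} \emph{Counting ends.} Conversely, take any pair $(u_0,u_1)$ with the indices and ends found in Step 2. Both curves are regular and somewhere injective. By the standard gluing theorem, the pair accounts for exactly $m$ ends of $\mathcal M$, one for each way of matching the two ends; see \cite[\S5]{Bourgeois} and \cite[\S4]{HN}. By compactness there are finitely many such pairs.

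The total number of ends is even. Using Corollary~\ref{cor:count}, we conclude that
\[
1\equiv\sum_\gamma a_\gamma\,\langle\partial_0\gamma,\emptyset\rangle\pmod 2,
\]
where $\gamma$ runs over the orbits of $\lambda$ which bound an index one plane, and $a_\gamma$ is the number of cylinders $u_0$ from $h$ to $\gamma$. So some $\gamma$ bounds an odd number of index one planes, and Theorem~\ref{thm:plane} applies.
\end{proof}

\section{Obstructing pseudoholomorphic curves near a mixed torus}\label{s:mixed}

In this section we construct a contact form near a mixed torus which satisfies the hypotheses of Proposition~\ref{prop:persist}.

Recall from \cite[\S4.3]{Honda} that a \emph{basic slice} is a minimally twisting tight $T^2\times[0,1]$ whose boundary tori are convex with two dividing curves each, the two slopes being given by a basis of $\Z^2$. For given boundary data there are exactly two basic slices, distinguished by a sign. Both are obtained from a $T^2$-invariant layer by perturbing its boundary to be convex, and they differ by the choice of coorientation.

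\begin{definition}\label{def:mixed}
A convex torus $T\subset(Y,\xi)$ is \emph{mixed} if it has a neighborhood $T\times[0,2]$, with $T=T\times\{1\}$, in which $T\times[0,1]$ and $T\times[1,2]$ are basic slices of opposite signs. Let $v_i\in H_1(T)$ be a primitive class parallel to the dividing curves of $T\times\{i\}$. We choose the signs so that the slopes occurring in $T\times[i,i+1]$ are those of the nonnegative combinations of $v_i$ and $v_{i+1}$. Then $v_0+v_2=nv_1$ for an integer $n$.
\end{definition}

\begin{theorem}\label{thm:mixed}
Suppose that a closed contact $3$-manifold $(Y,\xi)$ contains a mixed torus with $v_0+v_2=nv_1$ and $n\geq1$, and that none of the classes $jv_1-v_0$, $0\leq j\leq n$, is null-homotopic in $Y$. Then $\at(Y,\lambda,J)=0$ for all ECH data $(\lambda,J)$.
\end{theorem}

\subsection{A model contact form}

If a $1$-form $\lambda$ restricts to a closed form on a torus, we write $\lambda(v)$ for its period on a class $v$. Fix $\delta=1/10$ and an integer $M$ with
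\begin{equation}\label{eq:M}
M\delta/2-2>n+1.
\end{equation}

\begin{setup}\label{setup:N}
We build a manifold $\mathcal N\cong T^2\times[0,1]$ with a contact form $\lambda_{\mathcal N}$ from three kinds of pieces.
\begin{enumerate}
\item \emph{The central piece.} Let $\Sigma$ be a pair of pants. On $\Sigma\times S^1_t$ take $\lambda_{\mathcal N}=dt+\sigma$, where $d\sigma$ is an area form of total area $\delta$. Let $v_1$ be the class of the fiber, and let $v_0,v_2,v_3$ be the classes of the oriented boundary circles of $\Sigma\times\{0\}$. Choose $\sigma$ to be rotation invariant near each boundary circle, with boundary periods
\[
\lambda_{\mathcal N}(v_0)=\lambda_{\mathcal N}(v_2)=-\delta,\qquad \lambda_{\mathcal N}(v_3)=3\delta.
\]
The Reeb orbits in this piece are the fibers, which have action $1$.

\item \emph{A solid torus.} Glue a solid torus $U$ to the boundary torus containing $v_3$, so that $\partial_\theta=-v_1$ and $\partial_\phi=v_3+nv_1$. After this gluing, $v_0+v_2=nv_1$ in homology. On $U$ take $\lambda_{\mathcal N}=p_1d\theta+p_2d\phi$, where $(p_1,p_2)$ traces an arc from $(n+2,0)$ to $(-1,n+3\delta)$. The arc turns counterclockwise with positive curvature before its last point, $p_1$ decreases along it, and the maximum of $p_2$ is $n+4\delta$. At its last point it joins smoothly the downward line $p_1=-1$, which describes the adjacent collar of the central piece.

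\item \emph{Two collars.} To the boundary torus containing $v_0$ attach a collar with a $T^2$-invariant form, described by the curve $(a,b)=(\lambda_{\mathcal N}(v_1),\lambda_{\mathcal N}(v_0))$. This curve leaves $(1,-\delta)$ along the line $a=1$ in the direction $(0,1)$. It turns clockwise, inside the rectangle $[1,2]\times[-\delta,-\delta/2]$, until it has direction $(M,-1)$. It then follows a straight segment with displacement $(n+1)(M,-1)$. We call the part of the collar over this segment a \emph{wall}. Attach a second collar in the same way, with $v_2$ in place of $v_0$.
\end{enumerate}
\end{setup}

The contact condition on a collar is $ab'-ba'>0$. On the turning part this is clear where $b'\geq0$. Where $b'<0$ we have $a'\geq M|b'|$, and it follows from \eqref{eq:M}. Along the wall, $ab'-ba'$ is constant for a linear parametrization. The contact condition on $U$ is checked in the proof of the next lemma.

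\begin{lemma}\label{lem:orbits}
The orbits in the walls have action greater than $n+1$. Every closed Reeb orbit of $\lambda_{\mathcal N}$ of action less than $n+1$ is of one of the following types.
\begin{enumerate}
\item It is a meridian of $U$ lying over the maximum of $p_2$, and has action $n+4\delta$.
\item It lies outside the interior of $U$, has class $jv_1-kv_0$ or $jv_1-kv_2$ for integers $j,k\geq0$ not both zero, and has action at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the interior of $U$, away from the core, the Reeb direction is the outer normal $\nu=(p_2',-p_1')$ of the arc, and $\nu_2>0$. By convexity, $\nu\cdot(p_1,p_2)$ is the maximum of this linear function over the arc. Evaluating at the two endpoints and at the top shows that the maximum is positive, which is the contact condition.

For a closed orbit of integral class $\nu$, the same maximum is its action. If $\nu_1\geq1$, the first endpoint shows that the action is at least $n+2$. If $\nu_1\leq-1$, the last endpoint shows that it is at least $n+1+3\delta$. If $\nu_1=0$, the orbit covers a meridian of action $n+4\delta$. The core has action $n+2$.

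The covers of the fibers in the central piece are of the second type, with $k=0$.

In the first collar, a closed orbit has class $jv_1-kv_0$, where $(j,k)$ is a positive multiple of $(b',a')$. So $k\geq0$ and $j\geq-k/M$, and the action is $ja+k|b|$. If $j\geq0$, this is at least $j$. If $j<0$, then $k\geq M$, and on the turning part the action is at least
\[
k(\delta/2-2/M)\geq M\delta/2-2>n+1.
\]
The orbits in the wall have $j<0$, and their actions equal those at the end of the turning part. The second collar is identical.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $T$ be a mixed torus with $n\geq 1$. After possibly changing the signs of all three of its classes $v_i$, there is a coorientation preserving contact embedding of $\mathcal N$ into $T\times[0,2]$ which respects these classes.
\end{lemma}

\begin{proof}
Rotation along $v_1$ is a free circle action on $\mathcal N$ which preserves $\lambda_{\mathcal N}$, and the quotient is an annulus. The function $f=\lambda_{\mathcal N}(v_1)$ on the annulus vanishes exactly along one contractible circle, namely the circle $\{p_1=0\}$ coming from $U$.

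On the two boundary tori we have $b<0<a$. So their characteristic directions are positive combinations of $v_0$ and $v_1$, and of $v_2$ and $v_1$, respectively. Extend $\mathcal N$ by $T^2$-invariant collars until these directions become $v_0$ and $v_2$, and perturb the new boundary tori to be convex. Now cut along the torus which lies over an essential circle crossing $\{f=0\}$ transversely in two points. This torus is convex, with two dividing curves parallel to $v_1$. In each of the two halves, $\{f=0\}$ is a boundary parallel arc.

The standard model of a basic slice has the same description. To see this, take a $T^2$-invariant layer whose characteristic direction turns between $v_0$ (or $v_2$) and $v_1$, and make the boundary torus of direction $v_1$ convex by a perturbation invariant along $v_1$. We compare it with our half by the argument of Lutz \cite{Lutz}. After an equivariant diffeomorphism and a rescaling, the two forms are $f\,dt+\beta$ and $f\,dt+\beta'$ with the same $f$. The contact condition $f\,d\beta+\beta\wedge df>0$ is linear in $\beta$. So the linear interpolation consists of contact forms, and it keeps the cutting torus convex. By Gray stability and Giroux flexibility, each half is a basic slice.

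A $T^2$-invariant layer turning from $v_0$ through $v_1$ to $v_2$ is a union of two basic slices of the same sign. In such a layer $f$ has opposite signs near the two ends. In our model $f$ is positive near both ends. So one half has the reverse coorientation, and our two slices have opposite signs. Replacing every $v_i$ by $-v_i$ changes both signs. The lemma now follows from the classification of basic slices.
\end{proof}

\subsection{Curves with a positive end at $h$}

By Lemma~\ref{lem:embed} we may regard $\mathcal N$ as a subset of $Y$. Extend $\lambda_{\mathcal N}$ arbitrarily to a contact form for $\xi$ on $Y$.

Let $V\subset U$ be the solid torus bounded by the torus with Reeb direction $-\partial_\theta+\partial_\phi$. It satisfies Setup~\ref{setup:V}, with no point $x_-$. Perturb the form on $V$ as in that setup, so that $h$ is defined and
\[
\A(h)<n+\tfrac12.
\]
The orbits on $\partial V$ and in the walls have action greater than $n+1$. We can therefore make all orbits of action at most $\A(h)$ nondegenerate by a further $C^\infty$-small rescaling supported away from $V$ and the walls. Call the resulting form $\lambda_+$. Let $J_+$ be compatible with $\lambda_+$ and invariant under $\partial_\phi$ over $V$.

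If the last rescaling is small enough, then every orbit of $\lambda_+$ in $\mathcal N$ with action less than $\A(h)$ is close to an orbit of the second type in Lemma~\ref{lem:orbits}. We may thus assume that it has class $jv_1-kv_0$ or $jv_1-kv_2$, with $j,k\geq0$ not both zero, and that
\begin{equation}\label{eq:action}
\text{its action is at least }\ \frac{n+1/2}{n+1}\,j.
\end{equation}

For the rest of this section, $C$ denotes a connected $J_+$-holomorphic curve, other than $\R\times h$, whose only positive end is at $h$. The first lemma uses the area computation in toric layers from \cite{HS}.

\begin{lemma}\label{lem:wall}
The curve $C$ lies in $\R\times\mathcal N$.
\end{lemma}

\begin{proof}
By the action bound, $C$ has no ends in a wall. So its intersections with the generic tori in a given wall all represent one integral class $c\in H_1(T^2)$. By Stokes' theorem, the integral of $d\lambda_+$ over the part of $C$ in this wall is the change in $\lambda_+(c)$ across the wall. The displacement is $(n+1)(M,-1)$, so this change is an integer multiple of $n+1$.

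On the other hand, the integral lies between $0$ and $\A(h)<n+1$. Hence it is zero. By \ref{E:wind}, $d\lambda_+$ has positive integral on every nonempty open subset of $C$. Thus $C$ misses the interiors of both walls. Being connected, it stays between them.
\end{proof}

\begin{lemma}\label{lem:ends}
If $C$ has a negative end, then it has one in a class $jv_1-v_0$ with $0\leq j\leq n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wall}, the classes of the negative ends add up to $[h]=0$ in $H_1(\mathcal N)\cong\Z^2$. Write their sum as $Sv_1-k_0v_0-k_2v_2$, where $S$ is the sum of the coefficients $j$, and $k_0,k_2$ are the sums of the coefficients $k$ for the two kinds of classes. Since $v_2=nv_1-v_0$, we get
\[
k_0=k_2,\qquad S=nk_0.
\]
The total action of the negative ends is less than $n+\frac12$, so $S\leq n$ by \eqref{eq:action}. Therefore $k_0\leq1$. If $k_0=0$, all coefficients vanish and there are no negative ends. If $k_0=1$, one end has class $jv_1-v_0$ with $0\leq j\leq S=n$.
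\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We verify the hypotheses of Proposition~\ref{prop:persist}. Hypothesis (b) follows from Lemma~\ref{lem:ends} and the assumption on the classes $jv_1-v_0$.

For (a), let $C$ be a plane asymptotic to $h$. By Lemma~\ref{lem:wall}, its class differs from that of a meridional disc by an element of $H_2(\mathcal N)$. This group is generated by a boundary torus, which has intersection number zero with every loop in the interior of $\mathcal N$. So $C\cdot(\R\times\gamma)=0$ for each closed orbit $\gamma\subset\partial V$. By positivity of intersections, $C$ lies in $\R\times V$. Now (a) follows from Proposition~\ref{prop:V}.
\end{proof}

\section{Lens spaces and Legendrian surgeries}\label{s:examples}

We conclude by checking the homotopy condition of Theorem~\ref{thm:mixed} in two families of examples.

\begin{cor}\label{cor:lens}
Let $\xi$ be a contact structure on a lens space $L(p,q)$, $p\geq1$. If $\xi$ is not universally tight, then $\at=0$ for all ECH data. If $\xi$ is universally tight, then $\at$ takes both of the values $0$ and $\infty$.
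\end{cor}

\begin{proof}
The overtwisted case is \cite[Corollary A.11]{LW}. Suppose that $\xi$ is tight. We use the classification of Giroux \cite{Giroux} and Honda \cite[\S4.6, Proposition 5.1]{Honda}.

There are primitive classes $w_0,\dots,w_{k+1}$ on a Heegaard torus, where $w_0$ and $w_{k+1}$ are the two meridians, such that
\[
\det(w_i,w_{i+1})=1,\qquad w_{i-1}+w_{i+1}=n_iw_i\quad\text{with }n_i\geq2.
\]
The manifold is the union of two solid tori and of basic slices with boundary slopes $w_i,w_{i+1}$, for $1\leq i<k$. The structure $\xi$ is universally tight if and only if all of these slices have the same sign.

If $\xi$ is not universally tight, there is thus a mixed torus with $(v_0,v_1,v_2)=(w_{i-1},w_i,w_{i+1})$ for some $2\leq i\leq k-1$. Put $a_l=\det(w_0,w_l)$. Then $a_0=0$, $a_1=1$ and $a_{k+1}=p$, and the sequence is strictly increasing because each $n_l\geq2$. The map $\det(w_0,\cdot)$ identifies $\pi_1(L(p,q))$ with $\Z/p$. It sends $jv_1-v_0$ to $ja_i-a_{i-1}$.

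For $0\leq j\leq n_i$ this integer lies in $[-a_{i-1},a_{i+1}]\subset(-p,p)$. It is nonzero, since $0<a_{i-1}<a_i$. So Theorem~\ref{thm:mixed} applies.

If $\xi$ is universally tight, then up to coorientation it is a quotient of the standard $S^3$ by a diagonal action. An irrational ellipsoid descends to a nondegenerate contact form all of whose orbits are elliptic. For this form the ECH differential vanishes by index parity, so $\at=\infty$; compare \cite[\S7]{MNRSTW}. The value $0$ is attained by Theorem~\ref{thm:every}.
\end{proof}

Every tight contact structure on a lens space is Stein fillable \cite{Giroux,Honda}. Hence the tight structures in the first case of Corollary~\ref{cor:lens} are all counterexamples to \eqref{eq:natural}, for every choice of ECH data on them. Indeed, removing a small irrational ellipsoid from a Stein filling gives an exact cobordism to a manifold with $\at=\infty$.

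\begin{cor}\label{cor:surgery}
Let $(Y,\xi)$ be obtained from a closed contact $3$-manifold by Legendrian surgery on a knot $K$ which has been stabilized both positively and negatively. If the meridian $\mu$ of $K$ satisfies $\mu^3\neq1$ in $\pi_1(Y)$, then $\at(Y,\lambda,J)=0$ for all ECH data. In particular, this conclusion holds for infinitely many Stein fillable hyperbolic $3$-manifolds.
\end{cor}

\begin{proof}
Write $K=S_+S_-(K')$. The region between standard neighborhoods of $K'$ and $K$ consists of two basic slices of opposite signs \cite{EH}, and it is not affected by the surgery. Let $l$ be the contact longitude of $K$. The resulting mixed torus has $v_i=l+i\mu$, so $n=2$.

The surgery kills $l-\mu$. Hence $jv_1-v_0$ represents $\mu^{2j-1}$ in $\pi_1(Y)$. For $j=0,1,2$ these elements are $\mu^{-1}$, $\mu$ and $\mu^3$, which are nontrivial. So Theorem~\ref{thm:mixed} applies.

For the last statement, take $K$ in the standard $S^3$, in a hyperbolic knot type, stabilized many times with each sign. Then $Y$ is Stein fillable, and it is hyperbolic by Thurston's Dehn surgery theorem. The meridian generates $H_1(Y)$, whose order $|tb(K)-1|$ can be made arbitrarily large.
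\end{proof}

\end{document}
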